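\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Perc}{\mathrm{Perc}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Dis}{\mathsf{Dis}}
\newcommand{\piv}{\text{ is pivotal}}

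\begin{document}

\title{A rate of convergence for the threshold of\\ spread-out voter model percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The voter model with range $R$ on $\Z^d$, $d\ge3$, has an extremal stationary measure $\mu_{\alpha,R}$ for each density $\alpha\in[0,1]$. Let $\alpha_c(R)$ be the threshold for nearest-neighbor site percolation under these measures. R\'ath and Valesin showed that $\alpha_c(R)$ tends to the Bernoulli site threshold $p_c$ as $R\to\infty$. We prove that
$|\alpha_c(R)-p_c|\le C R^{-d/2}\sqrt{\log R}$ in every dimension $d\ge3$.
The proof has two parts. We first show that $\mu_{\alpha,R}$ lies stochastically between two Bernoulli percolations of density close to $\alpha$, modified on an independent sparse family of boxes. We then show that such a modification moves the threshold very little. The second part needs no bound on the correlation length of Bernoulli percolation.
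\end{abstract}

\section{Introduction}

Fix $d\ge3$ and $R\in\mathbb N$. Let $q$ be the uniform probability distribution on $\{x\in\Z^d:0<|x|_1\le R\}$, and for $\xi\in\{0,1\}^{\Z^d}$ put $\bar\xi(x)=\sum_y q(y-x)\xi(y)$. The \emph{voter model} with range $R$ is the Markov process with pregenerator
\begin{equation}\label{eq:gen}
(\mathcal Lf)(\xi)=\sum_{x\in\Z^d}|\bar\xi(x)-\xi(x)|\,\big(f(\xi^{(x)})-f(\xi)\big),
\end{equation}
where $f$ is a local function and $\xi^{(x)}$ is $\xi$ with the state of $x$ flipped. Thus every site, at rate one, adopts the opinion of a random site within its range. The model goes back to \cite{CS73,HL75}, and the facts in the next paragraph can be found in \cite[Chapter V]{Li85}.

Started from the Bernoulli product measure $\pi_\alpha$, the process converges in law to a stationary measure $\mu_{\alpha,R}$ of density $\alpha$. These measures are translation invariant, ergodic and stochastically increasing in $\alpha$. Exchanging the two opinions turns $\mu_{\alpha,R}$ into $\mu_{1-\alpha,R}$. The covariance of $\xi(x)$ and $\xi(y)$ is $\alpha(1-\alpha)$ times the probability that two independent random walks with step distribution $q$, started at $x$ and $y$, ever meet. It therefore decays only like $|x-y|_1^{2-d}$.

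Call a site open if its opinion is $1$, and let $\Perc$ be the event that the open sites contain an infinite nearest-neighbor cluster. Define
\[
\alpha_c(R)=\sup\{\alpha:\mu_{\alpha,R}(\Perc)=0\},\qquad p_c=\sup\{p:\pi_p(\Perc)=0\}.
\]
Recall that $0<p_c<1$ \cite{Gr99}. Percolation in the voter model was considered in \cite{LS86,BLM87}. R\'ath and Valesin \cite{RV17a} proved that $0<\alpha_c(R)<1$ if $d\ge5$ or if $R$ is large, and in \cite{RV17b} they proved that $\alpha_c(R)\to p_c$ as $R\to\infty$. Analogous limit theorems have since been obtained for the spread-out contact process \cite{RV22} and for the voter model with stirring \cite{ASSV24}. None of these theorems gives a rate, and we know of no earlier rate for $\alpha_c(R)$. Our main result provides one.

\begin{theorem}\label{thm:main}
For every $d\ge3$ there is $C=C(d)$ such that, for all $R\ge2$,
\begin{equation}\label{eq:main}
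|\alpha_c(R)-p_c|\le C\,R^{-d/2}\sqrt{\log R}.
\end{equation}
\end{theorem}

The quantity $R^{-d/2}$ is the size of the fluctuations of the local density $\bar\xi(x)$ to which a voter responds. We do not claim that \eqref{eq:main} is the true order of $|\alpha_c(R)-p_c|$, and we prove no lower bound on this difference.

There are two obstacles to a rate. First, $\mu_{\alpha,R}$ is not stochastically comparable with any non-degenerate product measure; see \cite[Section 5.3.2]{ST17} and the discussion in \cite{RV17b}. Second, the renormalization in \cite{RV17b} starts at a scale where $\pi_\alpha$ is already clearly subcritical or supercritical, and then takes $R$ large in terms of that scale. This scale is poorly controlled as $\alpha\to p_c$. For bond percolation, the bound on the correlation length that Duminil-Copin, Kozma and Tassion \cite{DKT19} obtain in general dimension is $\exp(C|p-p_c|^{-2})$.

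We deal with the first obstacle in Proposition \ref{prop:sandwich}. It states that $\xi\sim\mu_{\alpha,R}$ satisfies the stochastic inequalities
\begin{equation}\label{eq:sandwich}
\omega_{\alpha-\eps}\setminus\Gamma\ \preceq\ \xi\ \preceq\ \omega_{\alpha+\eps}\cup\Gamma
\end{equation}
with $\eps$ of order $R^{-d/2}\sqrt{\log R}$. Here $\omega_p\sim\pi_p$, and $\Gamma$ is a very sparse union of boxes, independent of $\omega_p$. This $\eps$ is optimal for \eqref{eq:sandwich} up to the factor $\sqrt{\log R}$ (Remark \ref{rem:opt}). The proof uses a monotone construction of the dynamics and martingale estimates, in place of the coalescing and annihilating walks of \cite{RV17b}.

We deal with the second obstacle in Proposition \ref{prop:stable}, which shows that adding or removing $\Gamma$ moves the Bernoulli threshold by much less than $\eps$. The proof compares partial derivatives, as in Aizenman and Grimmett \cite{AG91}. Its plan follows the multi-scale interpolation of Duminil-Copin, Goswami, Rodriguez and Severo \cite{DGRS23} for the Gaussian free field (see also \cite{Se22}). At each scale, either a renormalization decides whether there is percolation, or connections and disconnections are both likely enough to turn a pivotal box into a pivotal site. To reach \eqref{eq:main} we need the cost of this last operation to be polynomial in the size of the box; this is the content of Lemmas \ref{lem:touch} and \ref{lem:hole}. We also adapt a renormalization of Gou\'er\'e \cite{Go08}, a reflection argument of Cerf \cite{Ce15} and a merging argument of Benjamini and Tassion \cite{BT17}, and we prove the versions that we use.

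\section{Notation and preliminary results}

\subsection{Notation for sets, paths and configurations}

We write $|x|$ for the $\ell^\infty$-norm and $\dist$ for the associated distance. Let $B(x,L)=\{y:|y-x|\le L\}$ and $S(x,L)=\{y:|y-x|=L\}$, omitting $x$ when $x=0$. Paths and clusters refer to nearest-neighbor adjacency. In a \emph{$*$-path}, consecutive sites are at $\ell^\infty$-distance one. A configuration is identified with its set of open sites. We write ``$A\lra A'$ in $X$'' if some path with all its sites in $X$ joins a site of $A$ to a site of $A'$.

For random sets, $X\preceq Y$ means that $\PP(X\in A)\le\PP(Y\in A)$ for every increasing event $A$ depending on finitely many sites. By taking a decreasing limit, the same inequality then holds for the event that $0$ is in an infinite cluster. Constants $c,C\in(0,\infty)$ depend only on $d$ and may change from line to line.

Given an integer $r_0\ge2$, define
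\begin{equation}\label{eq:scales}
\kappa=16d^2,\qquad r_{j+1}=r_j^{\kappa},\qquad \lambda_j=r_j^{-\kappa^2}=r_{j+1}^{-16d^2}\qquad(j\ge0).
\end{equation}
For each $j\ge0$ and $x\in\Z^d$, select the box $B(x,r_j)$ with probability $\lambda_j$, independently. Let $\Gamma_j$ be the union of the selected boxes of radius $r_j$, and let $\Gamma=\bigcup_j\Gamma_j$. Throughout, $\omega_p$ has law $\pi_p$ and is independent of these boxes.

\subsection{Spread-out random walk}

Let $N\asymp R^d$ be the number of sites in the support of $q$. Define
\[
q_t=\sum_{n\ge0}e^{-t}\frac{t^n}{n!}\,q^{*(n+1)},\qquad q_t\xi(x)=\sum_yq_t(y-x)\xi(y),\qquad v(t)=R^d+\sqrt t .
\]
So $q_t$ is the law at time $t$ of the rate-one walk with step distribution $q$ and initial distribution $q$. In particular $q_0\xi=\bar\xi$.

\begin{lemma}\label{lem:rw}
For $R\ge d$ and $s\ge0$,
\begin{equation}\label{eq:rw}
\|q_s\|_2^2\le CR^{-d}(1+s)^{-d/2},\qquad \|q_s\|_\infty\le \frac C{v(s)},\qquad \int_s^\infty\|q_t\|_2^2\,dt\le \frac C{v(s)}.
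\end{equation}
Moreover, $\|q_t-q_s\|_1\le (t-s)/\sqrt s$ for $t\ge s>0$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor R/d\rfloor$. The support of $q$ contains $B(\ell)\setminus\{0\}$, so for $k\in[-\pi,\pi]^d$,
\[
1-\hat q(k)\ge\frac{|B(\ell)|}{N}\Big(1-\prod_{i=1}^d\frac{\sin((2\ell+1)k_i/2)}{(2\ell+1)\sin(k_i/2)}\Big)\ge c\min(1,R^2|k|^2).
\]
By Parseval's identity,
\[
\|q_s\|_2^2=\int\hat q(k)^2e^{-2s(1-\hat q(k))}\frac{dk}{(2\pi)^d}\le\frac{e^{-cs}}{N}+\int_{|k|\le1/R}e^{-csR^2|k|^2}dk,
\]
which gives the first bound. The third follows by integration, since $d\ge3$, and the second follows from $\|q_s\|_\infty\le\min(1/N,\|q_s\|_2)$. Finally, if $K$ is Poisson with mean $t$, then $\|\frac d{dt}q_t\|_1\le\E|K-t|/t\le t^{-1/2}$.
\end{proof}

\subsection{A monotone construction and a concentration bound}

Attach to every site two Poisson processes on $\mathbb R\times[0,1]$ with Lebesgue intensity, all independent. Their points are called \emph{up-marks} and \emph{down-marks}. At an up-mark $(t,u)$ of $x$, the state of $x$ is set to $1$ if $u\le\bar\xi_{t-}(x)$. At a down-mark $(t,u)$ of $x$, it is set to $0$ if $u>\bar\xi_{t-}(x)$. Nothing else changes the states. This is a graphical construction of the process \eqref{eq:gen}.

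Both update rules preserve the order of configurations. The process is therefore increasing in its initial state, and also \emph{increasing in the marks}, by which we mean that it increases when up-marks are added or down-marks are deleted. Two events that are increasing in the marks are positively correlated, by the Harris--FKG inequality for Poisson processes \cite[Theorem 20.4]{LP17}.

The process \emph{frozen outside} a finite set $\Lambda$ keeps all sites of $\Lambda^c$ in state $1$, and follows the above rules in $\Lambda$. It depends only on the marks in $\Lambda$ and is increasing in them. It dominates the voter model that has the same marks and the same initial state in $\Lambda$.

\begin{lemma}\label{lem:conc}
Let $R\ge d$, and let $(\eta_t)$ be the process started at time $0$ from a configuration $\zeta$ and frozen outside $B(x,\rho)$. For $s,t\ge0$ and $0<u\le1$,
\[
\PP\Big(q_s\eta_t(x)>q_{s+t}\zeta(x)+\frac{R(1+s+t)}\rho+u\Big)\le\exp\{-c\,u^2v(s)\}.
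\]
\end{lemma}

\begin{proof}
Take $x=0$ and $\Lambda=B(\rho)$. Let $f_\tau$ be the law at time $\tau$ of the walk with initial distribution $q_s$, stopped as soon as it is outside $\Lambda$. Then $f_\tau\le q_{s+\tau}$ on $\Lambda$. The drift of $\eta_\tau(y)$ is $\bar\eta_\tau(y)-\eta_\tau(y)$ for $y\in\Lambda$, and zero otherwise. This is the generator of the stopped walk applied to $\eta_\tau$, so
\[
M_\tau=\sum_yf_{t-\tau}(y)\eta_\tau(y),\qquad0\le\tau\le t,
\]
is a martingale, with $M_t=q_s\eta_t(0)$. The position of the unstopped walk at time $t$ is a sum of steps of length at most $R$, whose expected number is $1+s+t$. By Markov's inequality, the walk is stopped by time $t$ with probability at most $R(1+s+t)/\rho$. Hence $M_0\le q_{s+t}\zeta(0)+R(1+s+t)/\rho$.

Each $y\in\Lambda$ flips at rate at most one, and a flip at time $\tau$ changes $M$ by $\pm f_{t-\tau}(y)$. Let $V=C/v(s)$ with $C$ as in \eqref{eq:rw}, and let $\vartheta=u/(2V)$. The jumps of $\vartheta M$ have size at most $1/2$. Since $e^z-1-z\le z^2$ for $|z|\le1$,
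\[
\frac d{d\tau}\E e^{\vartheta M_\tau}\le\vartheta^2\|q_{s+t-\tau}\|_2^2\;\E e^{\vartheta M_\tau}.
\]
Thus $\E e^{\vartheta(M_t-M_0)}\le e^{\vartheta^2V}$, and $\PP(M_t-M_0>u)\le e^{-u^2/(4V)}$.
\end{proof}

\subsection{A comparison with Bernoulli percolation}

The next lemma replaces rare increasing events by independent boxes. It is in the spirit of \cite{LSS97}, but it keeps the law of a second field $W$ with which the rare events may be correlated.

\begin{lemma}\label{lem:replace}
Fix $j\ge0$. For each $x\in\Z^d$, let $W(x)\in\{0,1\}$ be an increasing function of the marks at $x$. Let $E(x)$ be an increasing event of the marks in $B(x,r_j/2)$, with $\PP(E(x))\le\lambda_j$. If $\Gamma_j$ is independent of the marks, then
\[
W\cup\{x:E(x)\text{ occurs}\}\ \preceq\ W\cup\Gamma_j.
\]
\end{lemma}

\begin{proof}
Let $A$ be an increasing event depending on a finite set $F$. We go through the sites $x\in F$ one at a time. At the turn of $x$, we stop adding $\{x\}$ when $E(x)$ occurs, and instead add $B(x,r_j)$ when this box is selected in $\Gamma_j$. It suffices to show that no such step decreases the probability of $A$.

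Let $X$ be the union of $W$ and of the current contributions of the sites of $F\setminus\{x\}$. Condition on the marks outside $B(x,r_j/2)$ and on the selection of the boxes not centered at $x$. Under the conditional law $\PP'$, the set $X$ is increasing in the remaining marks, and $X\cup B(x,r_j)$ is deterministic. If $X\cup B(x,r_j)\notin A$, then $A$ fails both before and after the step. Otherwise, after the step $A$ fails with probability $(1-\lambda_j)\PP'(X\notin A)$. Before the step it fails with probability at least
\[
\PP'(X\notin A,\ E(x)^c)\ge(1-\lambda_j)\,\PP'(X\notin A),
\]
by the Harris--FKG inequality.
\end{proof}

\begin{proposition}\label{prop:sandwich}
There is $C_1=C_1(d)$ such that the following holds for all large $R$. Let
\[
r_0=R^{8d},\qquad \eps=C_1R^{-d/2}\sqrt{\log R},\qquad \alpha\in[\eps,1-\eps].
\]
Then $\xi\sim\mu_{\alpha,R}$ satisfies \eqref{eq:sandwich}.
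\end{proposition}

\begin{proof}
By exchanging the opinions, it is enough to prove the upper bound. Let $T_j=\sqrt{r_{j-1}}$ for $j\ge1$. We take $C_1\ge1$, so that $\eps\ge r_0^{-1/16}$. Since $R=r_0^{1/(8d)}$, for large $R$ we have
\begin{equation}\label{eq:exit}
\frac{R(T_{j+1}+2)}{r_j/2}\le2^{-j-4}\eps\qquad\text{for all }j\ge0.
\end{equation}
Fix $J\ge1$, start the voter model at time $-T_J$ from $\pi_\alpha$, and define
\[
\cD_j=\{x:\ q_{T_j}\xi_{-T_j}(x)>\alpha+2^{-j-1}\eps\},\qquad1\le j\le J.
\]
Below, $\omega_{\alpha+\eps}$ and the $\Gamma_j$ are independent of the voter model.

\smallskip
\emph{Step 1: for $1\le j<J$, given $\xi_{-T_{j+1}}$, we have $\cD_j\preceq\cD_{j+1}\cup\Gamma_j$.}
The conditioning determines $\cD_{j+1}$. For $x\in\cD_{j+1}$ put $E(x)=\varnothing$. For $x\notin\cD_{j+1}$, let $\eta^x$ be the process started from $\xi_{-T_{j+1}}$ at time $-T_{j+1}$ and frozen outside $B(x,r_j/2)$, and put
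\[
E(x)=\{q_{T_j}\eta^x_{-T_j}(x)>\alpha+2^{-j-1}\eps\}.
\]
Since $\eta^x\ge\xi$, we have $\cD_j\subseteq\cD_{j+1}\cup\{x:E(x)\text{ occurs}\}$. Apply Lemma \ref{lem:conc} with $s=T_j$, $t=T_{j+1}-T_j$ and $u=2^{-j-3}\eps$. Together with \eqref{eq:exit}, it bounds the conditional probability of $E(x)$ by
\[
\exp\{-c4^{-j}\eps^2\sqrt{T_j}\}\le\exp\{-c4^{-j}r_{j-1}^{1/8}\}\le\lambda_j,
\]
for all $j\ge1$ once $R$ is large. Now use Lemma \ref{lem:replace} with $W=\varnothing$.

\smallskip
\emph{Step 2: given $\xi_{-T_1}$, we have $\xi_0\preceq\omega_{\alpha+\eps}\cup\Gamma_0\cup\cD_1$.}
Let $p=\alpha+\eps/2$. At each site $x$, run an auxiliary two-state chain which starts from $1$ at time $-R$, is set to $1$ at up-marks with $u\le p$, and is set to $0$ at down-marks with $u>p$. Let $W(x)$ be its state at time $0$. The variables $W(x)$ are increasing in the marks, independent of each other and independent of $\xi_{-T_1}$. Their mean is $p+(1-p)e^{-R}\le\alpha+\eps$.

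For $x\in\cD_1$ put $E(x)=\varnothing$. For $x\notin\cD_1$, let $\eta^x$ be the process started from $\xi_{-T_1}$ at time $-T_1$ and frozen outside $B(x,r_0/2)$, and put
\[
E(x)=\{\bar\eta^x_t(x)>p\text{ for some }t\in[-R,0]\}.
\]
If $x\notin\cD_1$ and $E(x)$ fails, then $\bar\xi_t(x)\le p$ throughout $[-R,0]$, so $\xi_t(x)$ never exceeds the auxiliary chain at $x$. Therefore
\begin{equation}\label{eq:incl}
\xi_0\subseteq W\cup\{x:E(x)\text{ occurs}\}\cup\cD_1.
\end{equation}
For $t\in[-R,1]$, Lemma \ref{lem:rw} gives $\|q_{T_1+t}-q_{T_1}\|_1\le2R^{1-2d}\le\eps/16$. So for $x\notin\cD_1$ we have $q_{T_1+t}\xi_{-T_1}(x)\le\alpha+5\eps/16$. By \eqref{eq:exit} and Lemma \ref{lem:conc} with $s=0$ and $u=\eps/8$, conditionally on $\xi_{-T_1}$,
\[
\PP(\bar\eta^x_t(x)>p)\le e^{-c\eps^2R^d}=R^{-cC_1^2},\qquad t\in[-R,1].
\]
Once $\bar\eta^x_t(x)$ exceeds $p$, it stays constant for a further time $1/N$ with probability at least $e^{-1}$, because it depends on $N$ sites that flip at rate at most one. Integrating the last display over $t$ gives
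\[
\PP(E(x))\le eN(R+1)R^{-cC_1^2}\le R^{-8d\kappa^2}=\lambda_0,
\]
provided $C_1$ is large enough. Step 2 follows from \eqref{eq:incl} and Lemma \ref{lem:replace}.

\smallskip
\emph{Step 3: conclusion.}
Let $A$ be an increasing event depending on a finite set $F$. For each fixed set $X$, the event $\{Y:X\cup Y\in A\}$ is again of this kind. We may therefore apply Step 2, and then Step 1 for $j=1,\dots,J-1$, each time conditioning on the independent sets already introduced. This gives
\[
\PP(\xi_0\in A)\le\PP(\omega_{\alpha+\eps}\cup\Gamma\in A)+\sum_{x\in F}\PP(x\in\cD_J).
\]
Since $\xi_{-T_J}\sim\pi_\alpha$, Chebyshev's inequality and \eqref{eq:rw} give $\PP(x\in\cD_J)\le4^{J+1}\eps^{-2}\|q_{T_J}\|_2^2\to0$ as $J\to\infty$. In the same limit, $\PP(\xi_0\in A)\to\mu_{\alpha,R}(A)$.
\end{proof}

\begin{remark}\label{rem:opt}
The exponent $d/2$ in Proposition \ref{prop:sandwich} cannot be increased. Fix $\alpha\in(0,1)$, let constants depend on $\alpha$ in this remark, and suppose $\xi\preceq\omega_{\alpha+\eps'}\cup\Gamma$ with $0\le\eps'\le\eps$. Let $X$ and $Y$ count the open sites of these two configurations in the support of $q$, coupled so that $X\le Y$. The set $\Gamma$ meets this support with probability at most $N^{-4}$, so $\mathrm{Var}\,Y=(\alpha(1-\alpha)+o(1))N$. Two walks started within range of each other meet at the first jump with probability $1/N$, so $\mathrm{Var}\,X\ge(1+c)\alpha(1-\alpha)N$. Hence $D=Y-X-\E(Y-X)$ satisfies $\|D\|_2\ge c\sqrt N$. Lemma \ref{lem:conc}, with $s=0$, $\zeta\sim\pi_\alpha$, $\rho\to\infty$ and then $t\to\infty$, applied to both opinions, gives $\PP(|X-\alpha N|>uN)\le2e^{-cu^2N}$. Thus $\|D\|_4\le C\sqrt N$. By H\"older's inequality,
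\[
c\sqrt N\le\|D\|_2^3/\|D\|_4^2\le\|D\|_1\le2\E(Y-X)\le2\eps'N+o(1),
\]
so $\eps'\ge cR^{-d/2}$ for large $R$.
\end{remark}

\subsection{Renormalization scheme}

The following lemma adapts the argument of \cite{Go08}.

\begin{lemma}\label{lem:renorm}
There is $c_0=c_0(d)>0$ such that the following holds for all large integers $L$. Let $Y$ be a translation invariant random set whose restrictions to any two sets at distance more than $L$ are independent. Let $Z$ be an independent union of boxes $B(x,s)$, with $x\in\Z^d$ and integer $s\ge L/5$, each included independently with probability $\nu_s$, where $\sum_ss^{d+1}\nu_s\le1$.
\begin{enumerate}
\item[(i)] If $\PP(B(L)\lra S(2L)\text{ in }Y)\le c_0$, then a.s.\ $Y\cup Z$ has no infinite cluster.
\item[(ii)] If $\PP(Y\cap B(2L)\ne\varnothing)\le c_0$, then a.s.\ $(Y\cup Z)^c$ has an infinite cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
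Let $u(M)$ be the probability that $Y\cup Z$ contains a path from $B(M)$ to $S(2M)$ in case (i), or a $*$-path in case (ii). The set $Z$ meets $B(2L)$ with probability at most $C/L$, so $u(L)\le2c_0$ for large $L$.

Let $M\ge L$. A crossing from $B(6M)$ to $S(12M)$ contains crossings of $B(x,2M)$ from $B(x,M)$ to $S(x,2M)$ for some $x\in M\Z^d\cap S(6M)$ and for some $x\in M\Z^d\cap S(12M)$. The two boxes are at distance at least $2M$. The two crossing events are thus independent if we ignore the boxes of $Z$ with radius at least $M$. Such a box meets $B(14M)$ with probability at most $31^d\sum_{s\ge M}s^d\nu_s\le31^d/M$. Hence, for some $C_2=C_2(d)$,
\[
u(6M)\le C_2u(M)^2+31^d/M.
\]
With $c_0=1/(8C_2)$ and $L$ large, induction gives $u(6^iL)\le2^{1-i}c_0$. This proves (i).

For (ii), suppose $(Y\cup Z)^c$ has no infinite cluster. By planar duality in $\Z^2\times\{0\}^{d-2}$, for every $i_0$ there is a $*$-circuit of $Y\cup Z$ in this plane that surrounds its intersection with $B(3\cdot6^{i_0}L)$. The circuit passes through a site $te_1$ with $3\cdot6^iL\le t<18\cdot6^iL$ for some $i\ge i_0$, and it also meets the negative half-axis. So it crosses one of $15$ fixed translates of the annulus of scale $6^iL$. This has probability at most $15\sum_{i\ge i_0}u(6^iL)$, which tends to zero as $i_0\to\infty$.
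\end{proof}

\subsection{Percolation with holes and patches}\label{ss:holes}

From now on, $r_0$ is any integer that is large enough in terms of $d$. In particular,
\[
\sum_{j\ge0}r_j^{-1}\le2/r_0,\qquad 12(r_0+\dots+r_m)\le13r_m,\qquad r_0r_1\cdots r_m\le r_m^2 .
\]
Let $p\in[0,1]$, and let $a=(a_j)_{j\ge0}$ and $b=(b_j)_{j\ge0}$ be sequences of probabilities. Under $\bP=\bP_{p,a,b}$, the variables $\omega(x)$, $h_j(x)$ and $g_j(x)$ are independent and Bernoulli, with parameters $p$, $a_j$ and $b_j$. We call $B(x,r_j)$ a \emph{hole} of level $j$ if $h_j(x)=1$, and a \emph{patch} of level $j$ if $g_j(x)=1$. The \emph{support} of $h_j(x)$ and $g_j(x)$ is $B(x,r_j)$, and that of $\omega(x)$ is $\{x\}$. With $H$ the union of the holes and $G$ the union of the patches, set
\[
\sigma=(\omega\setminus H)\cup G.
\]
Then $\sigma$ has the law of $\omega_p\cup\Gamma$ under $\bP_{p,0,\lambda}$, and that of $\omega_p\setminus\Gamma$ under $\bP_{p,\lambda,0}$. It is increasing in the variables $\omega$, $1-h_j$ and $g_j$, and we use Harris' inequality and Russo's formula \cite[Chapter 2]{Gr99} with respect to this order.

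Let $\sigma^{<j}$ be defined like $\sigma$, but ignoring all holes and patches of level at least $j$. We say that $\Con(j)$ holds if
\begin{equation}\label{eq:con}
\bP\big(x\lra y\text{ in }\sigma^{<j}\cap B(x,12r_j)\big)\ge r_j^{-5d^2}\qquad\text{whenever }|x-y|\le4r_j.
\end{equation}
This property is preserved when $p$ is increased or $a$ is decreased. We obtain it by a reflection argument, as in \cite[Lemma 6.1]{Ce15}.

\begin{lemma}\label{lem:con}
If $b_j\le\lambda_j$ for all $j$ and $\bP_{p,a,b}(\sigma\in\Perc)>0$, then \eqref{eq:con} holds for all $j$, even with $2r_j^{-5d^2}$ on the right-hand side.
\end{lemma}

\begin{proof}
Let $L=2r_j$, let $Y=\sigma^{<j}$, and let $Z$ be the union of the patches of level at least $j$. Since $\sigma\subseteq Y\cup Z$, Lemma \ref{lem:renorm}(i) shows that $B(L)\lra S(2L)$ in $Y$ with probability more than $c_0$. Hence $\bP(0\lra S(L)\text{ in }Y)\ge c_0/|B(L)|$. By a union bound and symmetry, for each $0\le m\le L$ there is $z\in S(m)$ with first coordinate $m$ such that
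\[
\bP(0\lra z\text{ in }Y\cap B(m))\ge\gamma:=c_0/|B(L)|^2.
\]
For $t\in\{2m,2m+1\}$, the reflection $x_1\mapsto t-x_1$ preserves the law of $Y$, and maps $z$ to itself or to a neighbor. By Harris' inequality, $\bP(0\lra te_1\text{ in }Y\cap B(2t))\ge\gamma^2$ for all $0\le t\le4r_j$. We now join $x$ to $y$ one coordinate at a time. The probability in \eqref{eq:con} is then at least $\gamma^{2d}\ge cr_j^{-4d^2}$.
\end{proof}

Fix $n\ge1$ and a deterministic set $Q\subseteq\Z^d$. We take $Q=\varnothing$ unless stated otherwise; a non-empty $Q$ is needed only in Lemma \ref{lem:criterion}. Define
\[
\hat\sigma=(\sigma\setminus Q)\cup\{0\}\cup B(n)^c.
\]
Let $\cC$ and $\cK$ be the clusters of $\hat\sigma$ containing $0$ and $B(n)^c$, and let $A_n=\{\cC=\cK\}$. The events $A_n$ decrease in $n$, and their intersection is the event that $0$ is in an infinite cluster of $(\sigma\setminus Q)\cup\{0\}$. ``Pivotal'' always means pivotal for $A_n$. Set
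\[
I(y)=\bP(\omega(y)\piv)+\sum_la_l\,\bP(h_l(y)\piv),\qquad\cI=\sum_yI(y).
\]
When only finitely many levels are in use, $A_n$ depends on finitely many variables and $\cI<\infty$. Finally, define the events
\[
\cN_j(x)=A_n^c\cap\{x\in\cC,\ \dist(x,\cK)\le4r_j\},\qquad j\ge0,
\]
and define $\cN_{-1}(x)$ in the same way with $2$ in place of $4r_j$. The next lemma says that a near miss of the two clusters can be turned into a pivotal variable at polynomial cost.

\begin{lemma}\label{lem:touch}
Let $m\ge0$ and $p\ge p_c/2$. Suppose that $a_l\le2\lambda_l$ for $l\le m$, that there are no holes or patches above level $m$, and that $\Con(0),\dots,\Con(m)$ hold. The probability of a patch of level $m$ may depend on its center. If $\dist(x,Q)>15r_m$, then
\[
\bP(\cN_m(x))\le r_m^{13d^2}\,\Sigma,\qquad\text{where }\ \Sigma=\sum_{y\in B(x,15r_m)}I(y).
\]
\end{lemma}

\begin{proof}
Call the values $\omega(y)=1$ and $h_l(y)=0$ \emph{favorable}. Let $V$ be a set of site and hole variables with centers in $B(x,15r_m)$. Let $\gamma_V$ be the probability that all of them are favorable, and let $\bP^V$ be $\bP$ conditioned on this event. Forcing the variables of $V$ to be favorable one at a time, we get
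\begin{equation}\label{eq:force}
\bP^V(A_n)-\bP(A_n)\le\gamma_V^{-1}\sum_{w\in V}\bP(w\text{ is not favorable})\,\bP(w\piv)\le\gamma_V^{-1}\Sigma.
\end{equation}
For $-1\le j\le m$, let $\beta_j$ be the maximum of $\bP(\cN_j(z))$ over $z\in B(x,12\sum_{j<i\le m}r_i)$. All the boxes used below lie in $B(x,14r_m)$. They therefore avoid $Q$, and the holes that can meet them have centers in $B(x,15r_m)$.

To bound $\beta_{-1}$, let $V$ consist of the site and hole variables whose support meets $B(z,2)$. Then $\gamma_V\ge\frac12(p_c/2)^{5^d}$. On $\cN_{-1}(z)$, the event $A_n$ fails, but it holds after $V$ is forced. By \eqref{eq:force},
\begin{equation}\label{eq:base}
\beta_{-1}\le C\Sigma.
\end{equation}

Now let $0\le j\le m$, and let $V$ consist of the hole variables of level at least $j$ whose support meets $B(z,12r_j)$. Then $\gamma_V\ge1/2$. Forcing $V$ can only enlarge $\cC$ and $\cK$, so it either preserves $\cN_j(z)$ or creates $A_n$. By \eqref{eq:force},
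\begin{equation}\label{eq:forced}
\bP(\cN_j(z))\le\bP^V(\cN_j(z))+2\Sigma.
\end{equation}
Under $\bP^V$, we have $\sigma^{<j}\cap B(z,12r_j)\subseteq\hat\sigma$, and $\sigma^{<j}$ has its original law. We claim that
\begin{equation}\label{eq:descend}
\bP^V\Big(\bigcup_{z'\in B(z,12r_j)}\cN_{j-1}(z')\Big)\ge r_j^{-5d^2}\,\bP^V(\cN_j(z)).
\end{equation}

To prove this, we condition on the cluster of the boundary, as in \cite{DT16}. Let $K$ be a possible value of $\cK$ with $0\notin K$ and $\dist(z,K)\le4r_j$. The event $\{\cK=K\}$ is determined by the variables whose support contains a site of $K$ or a neighbor of such a site. Condition on values of these variables for which $\cK=K$. The other variables remain independent, and $\{z\in\cC\}$ is increasing in them.

Put $\rho=2r_{j-1}+2$, with $r_{-1}=0$. If $\dist(z,K)\le\rho$, then $z\in\cC$ already implies $\cN_{j-1}(z)$. Otherwise, let $F$ be the event that some path in $\sigma^{<j}\cap B(z,12r_j)$ starts at $z$, stays at distance at least $\rho$ from $K$, and ends at a site $z'$ with $\dist(z',K)=\rho$. The variables that define $\sigma^{<j}$ have supports of diameter at most $2r_{j-1}$, so $F$ does not involve the conditioned variables. A path from $z$ to a nearest site of $K$ has an initial segment of this form, so $F$ has probability at least $r_j^{-5d^2}$ by $\Con(j)$. Moreover, $F$ is increasing, and $F\cap\{z\in\cC\}$ implies $\cN_{j-1}(z')$. Harris' inequality and averaging over the conditioning now give \eqref{eq:descend}.

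Since $\bP^V\le2\bP$, the bounds \eqref{eq:forced} and \eqref{eq:descend} give $\beta_j\le2r_j^{5d^2}|B(12r_j)|\beta_{j-1}+2\Sigma$. Hence $\beta_j+\Sigma\le r_j^{6d^2}(\beta_{j-1}+\Sigma)$. With \eqref{eq:base}, this yields $\beta_m\le C(r_0\cdots r_m)^{6d^2}\Sigma\le r_m^{13d^2}\Sigma$.
\end{proof}

As a first consequence, one level of patches can be exchanged for a small change in the other parameters.

\begin{lemma}\label{lem:patch}
Assume the hypotheses of Lemma \ref{lem:touch} on $\bP$, and assume $p\le(1+p_c)/2$. Suppose that the patch of level $m$ centered at $w$ has probability $b_m(w)\le r_m^{-15d^2}$, with $b_m(w)=0$ if $\dist(w,Q)\le17r_m$. Then $\bP(A_n)$ does not decrease if we delete all patches of level $m$, replace $p$ by $p+1/r_m$, and replace $a$ by $(1-1/r_m)a$.
\end{lemma}

\begin{proof}
Interpolate linearly between the two sets of parameters, with $t\in[0,1]$. The hypotheses of Lemma \ref{lem:touch} hold for all $t$, by monotonicity. By Russo's formula,
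\begin{equation}\label{eq:russo}
\frac d{dt}\bP(A_n)\ge\frac{\cI}{r_m}-\sum_wb_m(w)\,\bP(g_m(w)\piv),
\end{equation}
where $\bP$ and $\cI$ are taken at time $t$. If $g_m(w)$ is pivotal and equal to $0$, then $A_n$ fails and both $\cC$ and $\cK$ meet $B(w,r_m+1)$. So $\cN_m(x)$ occurs for some $x$ in this box. When $b_m(w)>0$, Lemma \ref{lem:touch} gives
\[
\bP(g_m(w)\piv)\le2\,|B(r_m+1)|\,r_m^{13d^2}\sum_{y\in B(w,17r_m)}I(y).
\]
The sum in \eqref{eq:russo} is therefore at most $Cr_m^{2d-2d^2}\cI\le\cI/r_m$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We will prove the following statement about Bernoulli percolation.

\begin{proposition}\label{prop:stable}
Let $r_0$ be large enough in terms of $d$.
\begin{enumerate}
\item[(i)] If $p=p_c-4/r_0$, then $\PP(\omega_p\cup\Gamma\in\Perc)=0$.
\item[(ii)] If $p=p_c+4/r_0$, then $\PP(\omega_p\setminus\Gamma\in\Perc)>0$.
\end{enumerate}
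\end{proposition}

Theorem \ref{thm:main} follows at once. Let $R$ be large, and take $r_0=R^{8d}$ and $\eps$ as in Proposition \ref{prop:sandwich}. By \eqref{eq:sandwich} and translation invariance, $\mu_{\alpha,R}(\Perc)$ vanishes for $\alpha=p_c-\eps-4/r_0$ and is positive for $\alpha=p_c+\eps+4/r_0$. By monotonicity in $\alpha$,
\[
|\alpha_c(R)-p_c|\le C_1R^{-d/2}\sqrt{\log R}+4R^{-8d}.
\]
The finitely many remaining values of $R\ge2$ are covered by enlarging the constant in \eqref{eq:main}.

In the proof of Proposition \ref{prop:stable}, we write $a_{<k}$ for the sequence obtained from $a$ by setting all entries of index at least $k$ to zero.

\subsection{Absence of percolation below the window}

We prove Proposition \ref{prop:stable}(i). Let $p=p_c-4/r_0$, and suppose that $\bP_{p,0,\lambda}(\sigma\in\Perc)>0$. By translation invariance, $\inf_n\bP_{p,0,\lambda}(A_n)>0$. By Lemma \ref{lem:con}, $\Con(j)$ holds under $\bP_{p,0,\lambda}$ for all $j$.

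Fix $n$ and $k$. Starting from $\bP_{p,0,\lambda_{<k}}$, apply Lemma \ref{lem:patch} successively with $m=k-1,k-2,\dots,0$. This is allowed because $\lambda_m\le r_m^{-15d^2}$, and because $\Con(j)$ for $j\le m$ involves only the patches below level $m$ and survives the increases in $p$. These increases add up to at most $2/r_0$, so
\[
\bP_{p,0,\lambda_{<k}}(A_n)\le\bP_{p_c-2/r_0,0,0}(A_n).
\]
As $k\to\infty$, the left-hand side increases to $\bP_{p,0,\lambda}(A_n)$. As $n\to\infty$, the right-hand side tends to zero by the definition of $p_c$. This is a contradiction. \qed

\subsection{Percolation above the window}

We will add the holes one level at a time. The difficulty is that a hole can be pivotal when $A_n$ holds, whereas Lemma \ref{lem:touch} concerns configurations in which $A_n$ fails. To pass from one situation to the other we must be able to disconnect locally. We say that $\Dis(k)$ holds if
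\begin{equation}\label{eq:dis}
\bP\big(B(r_k)\not\lra S(r_{k+1})\text{ in }\sigma^{<k}\big)\ge r_{k+1}^{-2d-2}.
\end{equation}
Lemma \ref{lem:hole} controls the holes of level $k$ when $\Dis(k)$ holds. Lemma \ref{lem:criterion} shows that, when it fails, we can add all the remaining levels at once.

\begin{lemma}\label{lem:hole}
Let $k\ge0$, $p\ge p_c/2$ and $b=0$. Suppose that $a_l\le2\lambda_l$ for $l\le k$ and $a_l=0$ for $l>k$. If $\Con(0),\dots,\Con(k+1)$ and $\Dis(k)$ hold, then for $n>2r_{k+1}+1$,
\[
\sum_w\bP(h_k(w)\piv)\le r_{k+1}^{15d^2}\,\cI.
\]
\end{lemma}

\begin{proof}
Write $r=r_k$ and $L=r_{k+1}$. Fix $w$ and consider the events
\begin{align*}
D&=\{B(w,r)\not\lra S(w,L)\text{ in }\sigma\},\\
E&=\{A_n\text{ fails when }h_k(w)\text{ is set to }1\},\\
O&=\{0\lra B(n)^c\text{ in }\hat\sigma\cup B(w,L+2r)\}.
\end{align*}
If $h_k(w)$ is pivotal, then $E\cap O$ occurs. Let $V$ be the set of site variables and hole variables of level at most $k$ whose support meets $B(w,L)$. Their supports lie in $B(w,L+2r)$, so $O$ does not depend on them, while $D$ depends only on them. Both $D$ and $E$ are decreasing, and $\bP(D)\ge L^{-2d-2}$ because $\sigma\subseteq\sigma^{<k}$. Harris' inequality, applied conditionally on the variables outside $V$, gives
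\[
\bP(h_k(w)\piv)\le L^{2d+2}\,\bP(D\cap E\cap O).
\]

On $D\cap E$ the event $A_n$ fails. Indeed, take a shortest path in $\hat\sigma$ from $0$ to $B(n)^c$ and delete its two endpoints. What remains is a path in $\sigma$ of diameter at least $n-1>2L$. On $E$ it must visit $B(w,r)$, which contradicts $D$.

On $O\cap A_n^c$, both $\cC$ and $\cK$ meet $B(w,2L)$, so $\cN_{k+1}(x)$ occurs for some $x\in B(w,2L)$. Summing over $w$ and using Lemma \ref{lem:touch} with $m=k+1$, we obtain
\[
\sum_w\bP(h_k(w)\piv)\le L^{2d+2}\,|B(2L)|\,|B(15L)|\,L^{13d^2}\cI\le L^{15d^2}\cI.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $k\ge0$ and $p\in[p_c/2,(1+p_c)/2]$. Suppose that $a_l\le2\lambda_l$ for $l<k$ and $a_l=0$ for $l\ge k$. Suppose also that, under $\bP_{p,a,0}$, the properties $\Con(0),\dots,\Con(k)$ hold and $\Dis(k)$ fails. Define $a'_l=(1-1/r_k)a_l$ for $l<k$ and $a'_l=\lambda_l$ for $l\ge k$. Then
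\[
\bP_{p+1/r_k,\,a',\,0}(\sigma\in\Perc)>0.
\]
\end{lemma}

\begin{proof}
Write $r=r_k$, $L=r_{k+1}=r^{16d^2}$ and $M=\lfloor L/2\rfloor$. Take three independent random sets:
\begin{itemize}
\item $\tau$, with the law of $\sigma$ under $\bP_{p,a,0}$;
\item $G$, a union of patches of level $k$, each present with probability $\beta=r^{-15d^2}$;
\item $Q$, a union of holes of all levels $l\ge k$, present with probabilities $\lambda_l$.
\end{itemize}
The patches are auxiliary. We use them to build an infinite cluster, and then remove them with Lemma \ref{lem:patch}.

A \emph{piece} at $x$ is a cluster of $\tau\cap B(x,M)$ that meets $S(x,M)$. Call $x$ \emph{good} if
\begin{enumerate}
\item[(a)] $B(y,r)\lra S(y,L)$ in $\tau$ for every $y\in B(x,M)$, and
\item[(b)] all pieces at $x$ that meet $B(x,2r)$ lie in one cluster of $(\tau\cup G)\cap B(x,M)$.
\end{enumerate}

\emph{Step 1: a site is good with probability at least $1-CL^{-d-2}$.}
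Take $x=0$. Since $\Dis(k)$ fails, (a) fails with probability at most $|B(M)|L^{-2d-2}$. Fix $\tau$ satisfying (a). Then every box $B(y,r)\subseteq B(M)$ meets a piece. We merge the pieces in successive annuli, following \cite{BT17}. Let
\[
J=\lceil\log_2|B(M)|\rceil,\qquad\Delta=\lfloor M/(2J)\rfloor,\qquad M_i=M-i\Delta\quad(0\le i\le J).
\]
Since $r$ is large, $M_J\ge2r$, $\Delta\ge2r+2$ and $\beta\Delta\ge2r$. Link two pieces at stage $i$ if both meet or are adjacent to the same patch $B(y,r)$ of $G$ with $M_i<|y|\le M-r$. The resulting equivalence classes are the \emph{$i$-classes}, and we identify each with the union of its pieces. Let $U_i$ be the number of $i$-classes that meet $B(M_i)$, so that $U_0\le2^J$. We claim that
\begin{equation}\label{eq:halve}
\PP\big(U_i>\max(1,U_{i-1}/2)\,\big|\,\tau\big)\le|B(M)|e^{-r},\qquad1\le i\le J.
\end{equation}

Condition on the patches with $|y|>M_{i-1}$, which determine the $(i-1)$-classes. If at most one of these classes meets $B(M_i)$, then $U_i\le1$. Otherwise, let $X$ be one that does, and let $X'$ be the union of all the other $(i-1)$-classes. Let $M_i<t\le M_{i-1}-r-1$. Both $X$ and $X'$ meet the connected set $S(t)$, and $B(y,r)$ meets $X\cup X'$ for every $y\in S(t)$. Hence there are equal or adjacent sites $y,y'\in S(t)$ such that $B(y,r)$ meets $X$ and $B(y',r)$ meets $X'$. If the patch at $y$ is present, it links $X$ to another $(i-1)$-class that meets $B(M_{i-1})$.

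There are at least $\Delta/2$ values of $t$, and they give distinct sites $y$. So the probability that none of these patches is present is at most $e^{-\beta\Delta/2}\le e^{-r}$. There are at most $|B(M)|$ choices of $X$. If each of them is linked in this way, then every $i$-class meeting $B(M_i)$ contains at least two of the classes counted by $U_{i-1}$. This proves \eqref{eq:halve}.

Thus $U_J\le1$, and hence (b) holds, except with probability $J|B(M)|e^{-r}\le L^{-d-2}$.

\smallskip
\emph{Step 2: percolation with the auxiliary patches.}
Let $Y$ be the set of sites that are not good. Whether $x\in Y$ depends only on variables with centers in $B(x,2L)$. By Step 1, $\PP(Y\cap B(10L)\ne\varnothing)\le CL^{-2}\le c_0$. Let $Z=\{x:\dist(x,Q)\le L\}$. It is a union of independent boxes of radii $r_l+L$, $l\ge k$, and $\sum_{l\ge k}(r_l+L)^{d+1}\lambda_l\le1$. By Lemma \ref{lem:renorm}(ii), with $5L$ in place of $L$, there is a.s.\ an infinite self-avoiding path $x_1,x_2,\dots$ of good sites at distance more than $L$ from $Q$.

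By (a), we can choose $z_i\in B(x_i,r)$ connected to $S(x_i,L)$ in $\tau$. Both $z_i$ and $z_{i+1}$ lie in $B(x_i,2r)$ and belong to pieces at $x_i$. By (b), they are connected in $(\tau\cup G)\cap B(x_i,M)$. This box avoids $Q$, and the patches meeting it have centers at distance more than $L-M-r>17r$ from $Q$. Let $G^Q$ be the union of those patches of $G$ whose centers are at distance more than $17r$ from $Q$. We have shown that $(\tau\cup G^Q)\setminus Q$ has an infinite cluster. By translation invariance, $0$ belongs to such a cluster with some probability $\theta>0$.

\smallskip
\emph{Step 3: removing the patches.}
Given $Q$, Lemma \ref{lem:patch} applies to $\tau\cup G^Q$ with $m=k$ and this set $Q$. After it is applied, averaging over $Q$ supplies independent holes of all levels $l\ge k$ with probabilities $\lambda_l$. Therefore $\bP_{p+1/r,a',0}(A_n)\ge\theta$ for every $n$.
\end{proof}

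We now prove Proposition \ref{prop:stable}(ii). Let $p^*=p_c+4/r_0$, and suppose that
\begin{equation}\label{eq:contra}
\bP_{p^*,\lambda,0}(\sigma\in\Perc)=0.
\end{equation}
For $k\ge0$, define
\[
p^{(k)}=p_c+\frac1{r_0}+\sum_{0\le i<k}\frac1{r_i},\qquad
a^{(k)}_l=\begin{cases}2\lambda_l\prod_{l<i<k}(1-1/r_i)&\text{if }l<k,\\0&\text{if }l\ge k.\end{cases}
\]
Since $\sum_i1/r_i\le2/r_0$, for all $k$ and all $l<k$ we have
\begin{equation}\label{eq:budget}
p^{(k)}+1/r_0\le p^*,\qquad(1-1/r_0)\,a^{(k)}_l\ge\lambda_l.
\end{equation}
Let $\theta_k=\lim_n\bP_{p^{(k)},a^{(k)},0}(A_n)$. Then $\theta_0>0$, because $p^{(0)}>p_c$ and $a^{(0)}=0$. We show by induction that $\theta_k\ge\theta_0$ for all $k$.

Suppose $\theta_k\ge\theta_0$, and interpolate linearly from $(p^{(k)},a^{(k)})$ to $(p^{(k+1)},a^{(k+1)})$, with $t\in[0,1]$. Along the way $p$ increases by $1/r_k$, the $a_l$ with $l<k$ decrease by the fraction $1/r_k$, and $a_k$ grows from $0$ to $2\lambda_k$. We check the hypotheses of Lemma \ref{lem:hole} for every $t$.

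\emph{Connection bounds.} Lemma \ref{lem:con} applies at $t=0$. By monotonicity, $\Con(0),\dots,\Con(k)$ hold for all $t$. The same lemma gives \eqref{eq:con} for $j=k+1$, with an extra factor $2$, when the holes of level $k$ are ignored. These holes are independent of the other variables, and all of them avoid $B(x,12r_{k+1})$ with probability at least $1-2\lambda_k|B(13r_{k+1})|\ge1/2$. So $\Con(k+1)$ holds as well.

\emph{Disconnection bound.} Suppose $\Dis(k)$ fails at $t=1$. Apply Lemma \ref{lem:criterion} with the parameters $p^{(k+1)}$ and $a^{(k+1)}_{<k}$. By \eqref{eq:budget}, the percolating model that it produces has site parameter at most $p^*$ and hole probabilities $a'_l\ge\lambda_l$ for all $l$. This contradicts \eqref{eq:contra}. So $\Dis(k)$ holds at $t=1$, and by monotonicity for all $t$.

Let $n>2r_{k+1}+1$, and write $D_k=\sum_w\bP(h_k(w)\piv)$. The holes of level $k$ contribute at most $2\lambda_kD_k$ to $\cI$. By Russo's formula, Lemma \ref{lem:hole} and \eqref{eq:scales},
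\[
\frac d{dt}\bP(A_n)\ \ge\ \frac{\cI-2\lambda_kD_k}{r_k}-2\lambda_kD_k\ \ge\ \Big(\frac1{r_k}-4r_{k+1}^{-d^2}\Big)\cI\ \ge\ 0.
\]
Integrating over $t$ and letting $n\to\infty$ gives $\theta_{k+1}\ge\theta_k$, which completes the induction.

By \eqref{eq:budget} and monotonicity, $\bP_{p^*,\lambda_{<k},0}(A_n)\ge\theta_0$ for all $k$ and $n$. For fixed $n$, the probability that a hole of level at least $k$ meets $B(n)$ tends to zero as $k\to\infty$. Hence $\bP_{p^*,\lambda,0}(A_n)\ge\theta_0$ for all $n$, contradicting \eqref{eq:contra}. This proves Proposition \ref{prop:stable}(ii), and with it Theorem \ref{thm:main}. \qed

{\footnotesize
\begin{thebibliography}{DGRS23}

\bibitem[AG91]{AG91} Aizenman, M., and Grimmett, G. \textit{Strict monotonicity for critical points in percolation and ferromagnetic models}. J. Stat. Phys. 63 (1991), 817--835.

\bibitem[ASSV24]{ASSV24} Astoquillca, J., Severo, F., Szab\'o, R., and Valesin, D. \textit{Percolation on the stationary distributions of the voter model with stirring}. arXiv:2412.09532.

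\bibitem[BT17]{BT17} Benjamini, I., and Tassion, V. \textit{Homogenization via sprinkling}. Ann. Inst. H. Poincar\'e Probab. Statist. 53 (2017), 997--1005.

\bibitem[BLM87]{BLM87} Bricmont, J., Lebowitz, J., and Maes, C. \textit{Percolation in strongly correlated systems: the massless Gaussian field}. J. Stat. Phys. 48 (1987), 1249--1268.

\bibitem[Ce15]{Ce15} Cerf, R. \textit{A lower bound on the two-arms exponent for critical percolation on the lattice}. Ann. Probab. 43 (2015), 2458--2480.

\bibitem[CS73]{CS73} Clifford, P., and Sudbury, A. \textit{A model for spatial conflict}. Biometrika 60 (1973), 581--588.

\bibitem[DGRS23]{DGRS23} Duminil-Copin, H., Goswami, S., Rodriguez, P.-F., and Severo, F. \textit{Equality of critical parameters for percolation of Gaussian free field level sets}. Duke Math. J. 172 (2023), 839--913.

\bibitem[DKT19]{DKT19} Duminil-Copin, H., Kozma, G., and Tassion, V. \textit{Upper bounds on the percolation correlation length}. arXiv:1902.03207.

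\bibitem[DT16]{DT16} Duminil-Copin, H., and Tassion, V. \textit{A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model}. Comm. Math. Phys. 343 (2016), 725--745.

\bibitem[Go08]{Go08} Gou\'er\'e, J.-B. \textit{Subcritical regimes in the Poisson Boolean model of continuum percolation}. Ann. Probab. 36 (2008), 1209--1220.

\bibitem[Gr99]{Gr99} Grimmett, G. \textit{Percolation}. Second edition, Springer (1999).

\bibitem[HL75]{HL75} Holley, R., and Liggett, T. \textit{Ergodic theorems for weakly interacting infinite systems and the voter model}. Ann. Probab. 3 (1975), 643--663.

\bibitem[LP17]{LP17} Last, G., and Penrose, M. \textit{Lectures on the Poisson Process}. Cambridge University Press (2017).

\bibitem[LS86]{LS86} Lebowitz, J., and Saleur, H. \textit{Percolation in strongly correlated systems}. Physica A 138 (1986), 194--205.

\bibitem[Li85]{Li85} Liggett, T. \textit{Interacting Particle Systems}. Springer (1985).

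\bibitem[LSS97]{LSS97} Liggett, T., Schonmann, R., and Stacey, A. \textit{Domination by product measures}. Ann. Probab. 25 (1997), 71--95.

\bibitem[RV17a]{RV17a} R\'ath, B., and Valesin, D. \textit{Percolation on the stationary distributions of the voter model}. Ann. Probab. 45 (2017), 1899--1951.

\bibitem[RV17b]{RV17b} R\'ath, B., and Valesin, D. \textit{On the threshold of spread-out voter model percolation}. Electron. Commun. Probab. 22 (2017), 1--12.

\bibitem[RV22]{RV22} R\'ath, B., and Valesin, D. \textit{On the threshold of spread-out contact process percolation}. Ann. Inst. H. Poincar\'e Probab. Statist. 58 (2022), 1808--1848.

\bibitem[Se22]{Se22} Severo, F. \textit{Sharp phase transition for Gaussian percolation in any dimension}. Ann. H. Lebesgue 5 (2022), 987--1008.

\bibitem[ST17]{ST17} Steif, J., and Tykesson, J. \textit{Generalized Divide and Color models}. arXiv:1702.04296.

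\end{thebibliography}
}
\end{document}
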